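\documentclass[a4paper,11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered, vlined, ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\RedeclareSectionCommand[indent=0pt]{subparagraph}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\texorpdfstring{$k$}{k}}
\DeclareMathOperator{\cost}{cost}

\title{Achieving 2-weak lower bounds for $k$-median and $k$-means via a greedy algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider $k$-median and $k$-means clustering with weak lower bounds: every cluster
needs a minimum number of points, and a point may belong to several clusters.
Arutyunova and Schmidt showed that any such clustering can be turned into one that uses
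each point at most twice. The cost grows by a factor of at most $\alpha(\alpha+1)$ if
the distances satisfy the $\alpha$-relaxed triangle inequality.

We give a short proof of this theorem, with the same factor and for arbitrary
non-uniform lower bounds. It consists of a greedy algorithm with a single case
distinction and a potential function.

The same method proves the fractional version of the theorem, in which each point is
used by an amount of at most $1+\epsilon$, with a smaller factor than before. We also
show that the factor $\alpha(\alpha+1)$ is best possible.
\end{abstract}

\section{Introduction}

We consider clustering problems in which clusters must not be too small. Suppose that
we want to release only the centers of a clustering of sensitive data. A center that
stands for very few points reveals a lot about them, so Aggarwal et al.~\cite{APF10}
proposed to demand a minimum number of points per cluster.

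Arutyunova and Schmidt~\cite{AS21} relaxed this demand to \emph{weak lower bounds}.
Here a point may count towards several clusters, and it pays its distance to each of
their centers. This makes good solutions easier to find, but a single point may now
influence all released centers. Their main technical result removes this drawback.
Every solution can be converted into one with \emph{2-weak lower bounds}, where no point
lies in more than two clusters, and the cost grows by a factor of at most
$\alpha(\alpha+1)$. The parameter $\alpha$ is that of the relaxed triangle inequality,
so the factor is $2$ for $k$-median and $6$ for $k$-means.

The difficulty is that for $\alpha>1$, one cannot afford long chains of reassignments.
The algorithm in~\cite{AS21} starts from the given solution and repairs it. It selects
partner centers by a minimality rule, exempts certain points from being moved, and
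restores old connections when it closes a center. The analysis establishes five
invariants, sorts the occurring distances into types, and uses two counting lemmas to
control how often, and in which combinations, the types occur.

We show that all of this can be avoided, and obtain the following results.
\begin{itemize}
\item We prove the conversion theorem~\cite[Theorem~6]{AS21} in full, by a greedy
  algorithm whose analysis takes two short paragraphs (Theorem~\ref{thm:two}).
\item We prove its fractional version~\cite[Theorem~11]{AS21} in the same way. With
  $t=\lceil 1/\epsilon\rceil$, the factor drops from $t\alpha(\alpha+1)+1$ to
  $\max\{t\alpha^2,\alpha^2+t\alpha+1\}$. For $k$-median, this is $t+2$ in place of
  $2t+1$ (Theorem~\ref{thm:eps}).
\item We show that for generalized $k$-median, the factor $\alpha(\alpha+1)$ cannot be
  improved for any $\alpha\ge1$ (Theorem~\ref{thm:tight}).
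\end{itemize}
The proof of the first result does not depend on the other two, which are proved in the
appendix.

\subparagraph*{Techniques}
We start from the \emph{empty} solution and look at the given clusters one at a time.
We add a cluster only if it has an unassigned point and adding it would give no point a
third connection. If a point $x$ with two connections stands in the way, then $x$ hands
its second connection to an unassigned point of the cluster. Thus the number of
connections per point and all lower bounds are correct at every moment, and no center
is ever closed. A connection that has been handed over is the \emph{first} connection of
its new owner and never moves again, which rules out chains. To bound the cost, it is
enough to count second connections $\alpha$ times.

\subparagraph*{Related work}
The problem, the conversion theorem and its fractional version are due to Arutyunova
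and Schmidt~\cite{AS21}, and we know of no proof of the theorem other than theirs. We
keep their basic move, which is to replace a point $x$ at one center by a point $y$ that
shares another cluster with $x$, and their estimate~\eqref{eq:path} for this move. Their
bicriteria algorithm, which takes a 2-weak solution as input, also scans the clusters
and opens those with enough unassigned points. In the fractional case we keep their idea
of replacing a point by a group of up to $\lceil1/\epsilon\rceil$ points. What is new
here is the rule that decides when to open and when to replace, and the analysis by a
potential function that this rule permits.

For more on lower-bounded clustering, see Arutyunova's dissertation~\cite{Aru24}.
Facility location with standard lower bounds has constant-factor approximations by
Svitkina~\cite{S10} and by Ahmadian and Swamy~\cite{AhS12}. Earlier bicriteria
algorithms are due to Guha, Meyerson and Munagala~\cite{GMM00} and to Karger and
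Minkoff~\cite{KM00}.

\section{Preliminaries}

We use the setting of~\cite{AS21}. An instance of \emph{generalized $k$-median with weak
lower bounds} consists of a finite set $P$ of points, a set $F$ of possible centers, a
number $k$, lower bounds $B\colon F\to\mathbb N$, and a symmetric distance function $d$
on $P\cup F$. Distances are nonnegative, vanish exactly between equal elements, and
satisfy the \emph{$\alpha$-relaxed triangle inequality}
$d(u,v)\le\alpha\,(d(u,z)+d(z,v))$ for some $\alpha\ge1$. Metrics ($k$-median) have
$\alpha=1$, and squared Euclidean distances ($k$-means) have $\alpha=2$.

A \emph{solution} $(C,a)$ opens a set $C\subseteq F$ of at most $k$ centers and assigns
each $p\in P$ to a nonempty set $a(p)\subseteq C$, such that the cluster
$A_c=\{p\in P\mid c\in a(p)\}$ of each $c\in C$ has at least $B(c)$ points. A pair
$(p,c)$ with $c\in a(p)$ is a \emph{connection}. The cost of the solution is
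\[
  \cost(C,a)=\sum_{c\in C}w(c),\qquad\text{where } w(c)=\sum_{p\in A_c}d(p,c).
\]
The solution satisfies \emph{$b$-weak lower bounds} if $|a(p)|\le b$ for all $p\in P$.

Our only use of the relaxed triangle inequality is the following. For all $x,y\in P$ and
$c,e\in F$,
\begin{equation}\label{eq:path}
  d(y,e)\;\le\;\alpha\,d(x,e)+\alpha\,d(x,y)
        \;\le\;\alpha\,d(x,e)+\alpha^2\big(d(x,c)+d(y,c)\big).
\end{equation}

\section{Generalized \kk-median with 2-weak lower bounds}

\subsection{Assigning every point at most twice}

\begin{theorem}[Arutyunova and Schmidt~\cite{AS21}]\label{thm:two}
Any solution $(C,a)$ to generalized $k$-median with weak lower bounds can be converted
in polynomial time into a solution $(\widetilde C,\widetilde a)$ with 2-weak lower
bounds and $\cost(\widetilde C,\widetilde a)\le\alpha(\alpha+1)\cost(C,a)$.
\end{theorem}

\subparagraph*{Assignment process.}
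Algorithm~\ref{alg:two} has one \emph{round} for each $c\in C$. The symbols $A_c$ and
$w(c)$ always refer to the given solution $(C,a)$, while connections are those of the
solution under construction. If a point has two connections, we call the older one its
\emph{first} and the newer one its \emph{second} connection. A single connection is a
first connection.

\begin{algorithm}[ht]
\caption{At most two connections per point}\label{alg:two}
\DontPrintSemicolon
start with no open centers and no connections\;
\ForEach{$c\in C$, in any order}{
  \While{some $y\in A_c$ has no connection}{
    \eIf{some $x\in A_c$ has a second connection $(x,e)$}{
      \emph{handover:} replace $(x,e)$ by $(y,e)$\;
    }{
      \emph{opening:} open $c$ and connect every point of $A_c$ to $c$\;
    }
  }
}
\end{algorithm}

\begin{lemma}\label{lem:feasible}
Algorithm~\ref{alg:two} computes a solution with 2-weak lower bounds in polynomial time.
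\end{lemma}
\begin{proof}
First connections are never removed, and each iteration of the while loop gives $y$ its
first connection. So there are at most $|P|$ iterations in total, and an opening ends
its round. Every point lies in some $A_c$ and is connected after the round of $c$. No
point ever gets a third connection, since we open $c$ only if no point of $A_c$ has two.
We open only centers from $C$, and $c$ receives $|A_c|\ge B(c)$ points when it is
opened. A handover replaces one point of an open center by a point that had no
connection, so the number of distinct points at that center stays the same.
\end{proof}

To bound the cost, we use the potential
\[
  \Phi=\sum_{\text{first connections }(p,e)}d(p,e)
  \;+\;\alpha\sum_{\text{second connections }(p,e)}d(p,e).
\]

\begin{lemma}\label{lem:round}
The round of $c$ increases $\Phi$ by at most $(\alpha^2+\alpha)\,w(c)$.
\end{lemma}
\begin{proof}
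A handover turns the second connection $(x,e)$ into the first connection $(y,e)$.
By~\eqref{eq:path}, it changes $\Phi$ by
\[
  d(y,e)-\alpha\,d(x,e)\le\alpha^2\big(d(x,c)+d(y,c)\big).
\]
Afterwards $x$ and $y$ have exactly one connection each, so neither takes part in
another handover of this round. Hence all handovers of the round together add at most
$\alpha^2w(c)$. The opening, if there is one, adds at most $\alpha\,w(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $(\widetilde C,\widetilde a)$ be the solution from Lemma~\ref{lem:feasible}. The
potential starts at $0$, and it is at least the current cost because $\alpha\ge1$. So
Lemma~\ref{lem:round} gives
\[
  \cost(\widetilde C,\widetilde a)\le\sum_{c\in C}(\alpha^2+\alpha)\,w(c)
  =\alpha(\alpha+1)\cost(C,a).\qedhere
\]
\end{proof}

\subsection{Consequences}

For completeness, we recall how~\cite{AS21}, adapting an idea from~\cite{GMM00,KM00},
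derives approximation algorithms from Theorem~\ref{thm:two}. In \emph{generalized
$k$-median with center costs} there are no lower bounds and each point is assigned once,
but each of the at most $k$ open centers $c$ costs an additional $f(c)\ge0$.

\begin{corollary}[\cite{AS21}]
For finite $F$, a $\gamma$-approximation for generalized $k$-median with center costs
yields a $2\gamma$-approximation for weak lower bounds and a
$2\gamma\alpha(\alpha+1)$-approximation for 2-weak lower bounds.
\end{corollary}
\begin{proof}
Discard all centers with $B(c)>|P|$. Let $D_c$ be a set of $B(c)$ points nearest to $c$,
and set $f(c)=\sum_{p\in D_c}d(p,c)$. An optimal solution with weak lower bounds, of
cost $\mathrm{OPT}$, pays at least $f(c)$ at each of its centers $c$. Keeping one
connection per point therefore gives a solution of cost at most $2\,\mathrm{OPT}$ to
the problem with center costs. Take a $\gamma$-approximate solution to that problem and
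add the missing connections from $D_c$ to each open center $c$. The center costs pay for
them, so we meet the weak lower bounds at cost at most $2\gamma\,\mathrm{OPT}$. Now
apply Theorem~\ref{thm:two}, and note that the 2-weak optimum is at least
$\mathrm{OPT}$.
\end{proof}

Charikar and Li~\cite{CL12} give a $(3.25+\epsilon)$-approximation for metric $k$-median
with center costs. This recovers the ratios $6.5+\epsilon$ and $13+\epsilon$
of~\cite{AS21}.

In a \emph{fractional} solution, centers are still either open or closed, but a point
$p$ is assigned to an open center $c$ by an amount in $[0,1]$ and pays this amount times
$d(p,c)$. Each point must be assigned by a total amount of at least $1$, and each open
center $c$ must receive at least $B(c)$. The solution satisfies
\emph{$(1+\epsilon)$-weak lower bounds} if no point is assigned by more than
$1+\epsilon$ in total. We prove the following in Appendix~\ref{app:eps}.

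\begin{theorem}\label{thm:eps}
Let $0<\epsilon<1$ and $t=\lceil1/\epsilon\rceil$. Any solution $(C,a)$ to generalized
$k$-median with weak lower bounds can be converted in polynomial time into a fractional
solution with $(1+\epsilon)$-weak lower bounds whose cost is at most
\[
  \max\{t\alpha^2,\;\alpha^2+t\alpha+1\}\cdot\cost(C,a)\;\le\;t\alpha(\alpha+1)\cost(C,a).
\]
Each point is assigned by $1$ to one center and possibly by $1/t$ to one other center.
\end{theorem}

Finally, the factor in Theorem~\ref{thm:two} is optimal, even if we allow any constant
number of connections per point. The proof is in Appendix~\ref{app:tight}.

\begin{theorem}\label{thm:tight}
For all $\alpha\ge1$, $b\in\mathbb N$ and $\eta>0$ there is an instance of generalized
$k$-median with a uniform lower bound in which every solution with $b$-weak lower bounds
costs at least $\alpha(\alpha+1)-\eta$ times the optimum for weak lower bounds.
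\end{theorem}

\begin{thebibliography}{9}

\bibitem{APF10}
G.~Aggarwal, R.~Panigrahy, T.~Feder, D.~Thomas, K.~Kenthapadi, S.~Khuller, and A.~Zhu.
Achieving anonymity via clustering.
\emph{ACM Transactions on Algorithms}, 6(3):49:1--49:19, 2010.

\bibitem{AhS12}
S.~Ahmadian and C.~Swamy.
Improved approximation guarantees for lower-bounded facility location.
In \emph{Proceedings of WAOA}, 2012.

\bibitem{Aru24}
A.~Arutyunova.
\emph{Approximations for Hierarchical and Lower-Bounded Clustering and the Complexity of
Minimum-Error Triangulation}. Dissertation, University of Bonn, 2024.

\bibitem{AS21}
A.~Arutyunova and M.~Schmidt.
Achieving anonymity via weak lower bound constraints for $k$-median and $k$-means.
In \emph{Proceedings of STACS}, 2021. Theorem numbers and ratios refer to the full
version, arXiv:2009.03078.

\bibitem{CL12}
M.~Charikar and S.~Li.
A dependent LP-rounding approach for the $k$-median problem.
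In \emph{Proceedings of ICALP}, 2012.

\bibitem{GMM00}
S.~Guha, A.~Meyerson, and K.~Munagala.
Hierarchical placement and network design problems.
In \emph{Proceedings of FOCS}, 2000.

\bibitem{KM00}
D.~R. Karger and M.~Minkoff.
Building Steiner trees with incomplete global knowledge.
In \emph{Proceedings of FOCS}, 2000.

\bibitem{S10}
Z.~Svitkina.
Lower-bounded facility location.
\emph{ACM Transactions on Algorithms}, 6(4), 2010.

\end{thebibliography}

\appendix

\section{Assigning every point by at most \texorpdfstring{$1+\epsilon$}{1+eps}}
\label{app:eps}

In this appendix we prove Theorem~\ref{thm:eps}. Note that $t\ge2$ and $1/t\le\epsilon$.

\subparagraph*{Assignment process.}
We again start from the empty solution and process $C$ in a fixed order. Each point $p$
has at most one \emph{main} connection, of amount $1$, whose center we denote by $h(p)$.
To \emph{move} $p$ to a center means to give it a main connection to that center and to
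delete its previous main connection, if any. Some points with a main connection are
\emph{marked}, which indicates that their center relies on them for its lower bound.

At the start of the round of $c$, let $X$ be the set of marked points of $A_c$. Let $Y$
be the set of unmarked points $y\in A_c$ for which $c$ is the last center of $a(y)$ in
our order.
\begin{description}
\item[Case 1: $|Y|\ge t|X|$.] Choose disjoint sets $Y_x\subseteq Y$ of size $t$, one for
  each $x\in X$, and connect every $y\in Y_x$ to $h(x)$ by an amount of $1/t$. Then open
  $c$, move all points of $A_c$ to $c$, and mark them.
\item[Case 2: $|Y|<t|X|$.] Partition $Y$ into nonempty sets $Y_x$ of size at most $t$,
  indexed by distinct points $x\in X$. For each of these $x$, move all points of $Y_x$
  to $h(x)$ and unmark $x$. The center $c$ is not opened.
\end{description}
In both cases we call the new connections from $Y_x$ to $h(x)$ \emph{replacements}.

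\begin{lemma}\label{lem:feasible-eps}
The process yields a feasible fractional solution in which each point is assigned by $1$
to one center and possibly by $1/t$ to one other center.
\end{lemma}
\begin{proof}
The round of $c$ only affects points of $A_c$, so the points of $Y$ are never affected
again. Hence replacements are permanent, and each point gets at most one. In Case~1 the
replacement leads to a center opened earlier, so not to the point's main center $c$. In
the last round that concerns it, a point is either marked or lies in $Y$. Either way it
ends with a main connection.

Only centers from $C$ are opened. For an open center $e$, add up the amounts of the
replacements to $e$ and of the main connections of marked points to $e$. Nothing is
counted twice, because a point whose main connection is a replacement stays unmarked.
This sum is $|A_e|\ge B(e)$ when $e$ is opened. It loses a unit only when a marked point
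$x$ with $h(x)=e$ is moved (Case~1) or unmarked (Case~2), and then $Y_x$ adds at least
one unit.
\end{proof}

Let $\Psi$ be the current cost plus $t\alpha\sum_{p\text{ marked}}d(p,h(p))$.

\begin{lemma}\label{lem:round-eps}
The round of $c$ increases $\Psi$ by at most $(\alpha^2+t\alpha+1)\,w(c)$ in Case~1 and
by at most $t\alpha^2w(c)$ in Case~2.
\end{lemma}
\begin{proof}
Consider a set $Y_x$, and let $e=h(x)$ at the start of the round. Since $|Y_x|\le t$,
summing~\eqref{eq:path} over $Y_x$ gives
\[
  \sum_{y\in Y_x}d(y,e)\le t\alpha\,d(x,e)+t\alpha^2\sum_{p\in\{x\}\cup Y_x}d(p,c).
\]
The replacements from $Y_x$ cost $\lambda$ times the left-hand side, where $\lambda=1/t$
in Case~1 and $\lambda=1$ in Case~2. In both cases the term $t\alpha\,d(x,e)$ disappears
from $\Psi$, which pays for the first term on the right. The sets $\{x\}\cup Y_x$ are
disjoint subsets of $A_c$, so the remaining terms add at most $\lambda t\alpha^2w(c)$ in
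total. Deleting connections does not increase $\Psi$. In Case~1, the marked main
connections to $c$ add another $(1+t\alpha)\,w(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
The process runs in polynomial time, and its output has the required form by
Lemma~\ref{lem:feasible-eps}. The potential $\Psi$ starts at $0$ and is at least the
current cost, so summing Lemma~\ref{lem:round-eps} over $c\in C$ gives the first bound.
The second follows from $\alpha^2+1\le2\alpha^2\le t\alpha^2$.
\end{proof}

\section{Tightness of the factor \texorpdfstring{$\alpha(\alpha+1)$}{alpha(alpha+1)}}
\label{app:tight}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $m>b$. The set $P$ consists of a point $z$ and disjoint groups $Y_1,\dots,Y_m$ of
$m$ further points each. The set $F=\{c_1,\dots,c_m\}$ is disjoint from $P$. Let $k=m$
and let the lower bound be $m+1$. We call $Y_i\cup\{c_i\}$ a \emph{block} and define the
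distances as follows.
\begin{itemize}
\item We set $d(z,c_i)=1$, and $d(z,y)=\alpha$ for $y\in Y_i$.
\item Distinct elements of the same block have distance $1/m^2$.
\item For $u,v$ in different blocks,
  $d(u,v)=\alpha\,(d(u,z)+d(z,v))\in[2\alpha,2\alpha^2]$.
\end{itemize}
We check that $d(u,v)\le\alpha\,(d(u,q)+d(q,v))$ for distinct $u,v,q$. If $u$ and $v$
share a block, then $d(u,v)$ is the smallest positive distance. If $u=z$, then
$d(u,v)\le\alpha\le\alpha\,d(u,q)$, and the case $v=z$ is symmetric. Now let $u$ and $v$
lie in different blocks. For $q=z$ we have equality. Any other $q$ lies in a different
block than $u$ or than $v$, so the right-hand side is at least $2\alpha^2$.

Assigning $Y_i\cup\{z\}$ to $c_i$ for all $i$ satisfies the weak lower bounds at cost
$m+1$. Now take any solution with $b$-weak lower bounds. Suppose that it leaves $s$
centers closed and has $N$ connections between different blocks. Each such connection
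costs $\alpha(\alpha+1)$. If $c_i$ is closed, then all points of $Y_i$ need such a
connection, so $N\ge ms$. Every open center that is not connected to $z$ needs one as
well, so $N\ge m-s-b$. Together these give $m-b\le N(1+1/m)$. The ratio of the two costs
is therefore at least
\[
  \alpha(\alpha+1)\cdot\frac{m(m-b)}{(m+1)^2},
\]
which tends to $\alpha(\alpha+1)$ as $m\to\infty$.
\end{proof}

\end{document}
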